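\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{cor}[te]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\def\a{{\boldsymbol a}}\def\b{{\boldsymbol b}}\def\c{{\boldsymbol c}}
\def\h{{\boldsymbol h}}\def\x{{\boldsymbol x}}\def\y{{\boldsymbol y}}
\def\bu{{\boldsymbol u}}\def\0{{\bf 0}}
\def\R{{\mathbb R}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}
\def\F{{\mathbb F}}\def\P{{\mathbb P}}\def\A{{\mathbb A}}\def\E{{\mathbb E}}
\def\cS{{\mathcal S}}\def\cT{{\mathcal T}}\def\cY{{\mathcal Y}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Solubility over thin sets]{Local and global solubility for homogeneous polynomials with random coefficients over thin sets}
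\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a non-singular form of degree $k\ge 2$ in $N=\binom{n+d-1}{d}$ variables with a non-trivial integer zero. Regard each integer zero of $P$ as the coefficient vector of a hypersurface of degree $d$ in $\mathbb P^{n-1}$. Lee, Lee and Yeon showed, assuming $N>(k-1)2^k$ and some further conditions, that the proportion of these hypersurfaces which are everywhere locally soluble tends to a product $c_P$ of local densities. We prove this for all $n,d\ge2$, assuming only that $N>2^{k+1}-4$. Our main result is that, throughout the Fano range $n>d$, the proportion having a \emph{rational} point tends to the same constant $c_P$, provided that $\sqrt N\ge 2^{(k+1)/2}+\sqrt{12dk}$. This conclusion also holds whenever $n>d$ and $N>(k-1)2^k$, with at most six exceptional triples $(n,d,k)$. For $d\ge3$ it was previously known only in cases with $n>24d$.
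\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the solubility, over $\Q$ and over its completions, of a homogeneous equation whose coefficients are chosen at random subject to a polynomial relation. Fix $n,d\ge 2$, put $N=\binom{n+d-1}{d}$, and let $\nu(\x)$ be the vector of the $N$ monomials of degree $d$ in $x_1,\dots,x_n$. A vector $\a$ with $N$ coordinates gives a form $f_\a(\x)=\langle\a,\nu(\x)\rangle$, whose zero locus we denote by $V_\a\subset\P^{n-1}$.

When $\a$ runs over all integer vectors, Poonen and Voloch \cite{PV} showed that the density of everywhere locally soluble $V_\a$ is a product of local densities. They conjectured that for $n>d$ the same product is the density of those with a rational point. Browning, Le Boudec and Sawin \cite{BLS} proved this for $(n,d)\neq(4,3)$, and Browning and Zanoli \cite{BZ} recently settled the remaining case of cubic surfaces.

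Now let $P\in\Z[t_1,\dots,t_N]$ be a non-singular form of degree $k\geq2$ with a non-trivial integer zero. These assumptions are in force throughout. We draw the coefficients from the thin set
\[
\mathfrak A(A;P)=\{\a\in\Z^N:\ P(\a)=0,\ \|\a\|_\infty\le A\}.
\]
Let $\varrho^{P,\mathrm{loc}}_{d,n}(A)$ be the proportion of $\a\in\mathfrak A(A;P)$ such that $V_\a(\Q_v)\ne\emptyset$ for every place $v$. Let $\varrho^{P}_{d,n}(A)$ be the proportion such that $V_\a(\Q)\neq\emptyset$.

To define the local densities, let $\chi_t$ be the indicator function of $\{z\in\Q_v:|z|_v\le t\}$ divided by its integral, and let $\sigma_v$ be the limit of the measures $\chi_t(P(\a))\,d\a$ as $t\to0$. This is the usual Leray measure on $P=0$, and it gives measure zero to proper subvarieties. Put $\Omega_\infty=[-1,1]^N$ and $\Omega_p=\Z_p^N$, and define
\[
\cT_v=\{\a\in\Omega_v:V_\a(\Q_v)\neq\emptyset\},\qquad c_v=\frac{\sigma_v(\cT_v)}{\sigma_v(\Omega_v)},\qquad c_P=\prod_vc_v\in[0,1].
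\]
The main theorem of Lee, Lee and Yeon \cite[Theorem 1.1]{LLY} states that $\varrho^{P,\mathrm{loc}}_{d,n}(A)\to c_P$ if
\begin{equation}\label{old}
N>(k-1)2^k,\qquad k<\binom{n+d-2}{d}-n-1,\qquad \max\{n,d\}\ge4.
\end{equation}
The first condition is that of Birch \cite{Bi}. Quadratic $P$ had been treated earlier by Browning and Heath-Brown \cite{BH21}. Our first theorem weakens the first condition in \eqref{old} and removes the other two.

\begin{te}\label{thm1}
Let $n,d\ge2$, and suppose that
\begin{equation}\label{range}
N>2^{k+1}-4.
\end{equation}
Then $\lim_{A\to\infty}\varrho^{P,\mathrm{loc}}_{d,n}(A)=c_P$. If $n\geq3$ and $(n,d)\ne(3,2)$, then $c_P>0$ if and only if, for every place $v$, there is a non-zero $\b_v\in\Q_v^N$ such that $P(\b_v)=0$ and $V_{\b_v}$ has a smooth $\Q_v$-point.
\end{te}

Our main theorem replaces local solubility by the existence of a rational point. For $n>d\ge3$, write
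\[
\kappa=\frac{2d}{n-d},\qquad \theta=\frac{2}{(n-1)(n-d)}\le\frac23,\qquad \beta=\max\Bigl\{2,\frac{\kappa}{1-\theta}\Bigr\}.
\]

\begin{te}\label{thm2}
Let $n>d\ge2$ and assume \eqref{range}. If $d\ge3$ and $k\ge 3$, assume also that
\begin{equation}\label{crit}
N>2^{k+1}\qquad\text{and}\qquad \Psi:=\int_{2^{k+1}-4}^{N-4}\Bigl(1-\frac{2^{k+1}-4}{t}\Bigr)dt>2k\beta .
\end{equation}
Then
\[
\lim_{A\to\infty}\varrho^{P}_{d,n}(A)=c_P.
\]
In particular, the Hasse principle holds for $V_\a$ for almost all $\a\in\mathfrak A(A;P)$. When $d\ge3$, the limit is unchanged if one asks for a rational point of height at most $\xi(A)A^{1/(n-d)}$, where $\xi$ is any function tending to infinity.
\end{te}

Condition \eqref{crit} is only slightly stronger than \eqref{range}.

\begin{cor}\label{cor}
Let $n>d\geq2$. The conclusions of Theorem \ref{thm2} hold in each of the following cases.
\begin{enumerate}
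\item[(i)] $\sqrt N\ge2^{(k+1)/2}+\sqrt{12dk}$.
\item[(ii)] $N>(k-1)2^k$, and $(n,d,k)$ is none of
\[
(4,3,3),\quad(5,3,3),\quad(5,4,3),\quad(5,4,4),\quad(6,3,4),\quad(6,5,5).
\]
\item[(iii)] $N>2^{k+1}-4$, and $n$ is sufficiently large in terms of $d$.
\end{enumerate}
\end{cor}

Since $d,k\ll\log N$, the condition in (i) has the shape $N\ge(2+o(1))2^k$. Part (ii) covers all of Birch's range when $n\geq7$, and it covers cubic surfaces when $k=2$.

The Hasse principle over $\mathfrak A(A;P)$ was first studied by Yeon \cite{Y}, who proved it for almost all $\a$ when $n\ge32d+17$, $d\ge14$ and $k\le d$. Flores Galiote and Yeon \cite{FY} obtained it for $n>24d$, $d\geq4$ and $N\ge1000n^28^k$, and in particular for $n>24d$, $d\ge17$ and $k\le d$. These ranges are contained in (i).

\begin{rmk}
Condition \eqref{range} is the range in which Diao and Wurzinger \cite{DW} have recently counted the zeros of a form of degree $k$. The gain over Birch's condition in Theorem \ref{thm1} rests on their method. We expect that \eqref{crit} can be dropped from Theorem \ref{thm2}, but we have not proved this. In particular, the six triples in (ii) remain open.
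\end{rmk}

Like \cite{BD} and \cite{BLS}, we prove Theorem \ref{thm2} by computing two moments of the number of small points on $V_\a$. This requires a count of the zeros of $P$ in the lattice of forms vanishing at two given points, whose determinant can be about $A^{2d}$. By discarding a few points we ensure that every such lattice has a basis much shorter than $A$, which settles the major arcs. On the minor arcs we difference along a sublattice, chosen to balance the length of its basis against the rank of $P$ on it.

\section*{Notation}
We write $e(z)=e_\infty(z)=e^{2\pi iz}$, and $e_p$ for the character of $\Q_p$ trivial on $\Z_p$ such that $e(z)=\prod_pe_p(z)$ for $z\in\Q$. The norm $|\cdot|=|\cdot|_\infty$ is Euclidean, $|\cdot|_p$ is the $p$-adic maximum norm, $\|\cdot\|_\infty$ is the real maximum norm, and $\|\cdot\|$ is the distance in that norm to the nearest integer vector. Real subspaces carry Euclidean measure. On a $p$-adic subspace the integral points have measure $1$. A statement containing $\epsilon$ holds for every small $\epsilon>0$, with implied constants depending on $\epsilon$. We put
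\[
L=L_k=2^k-2,\qquad K=K_k=3\cdot2^{k-2}-1.
\]
Thus $L_k=2L_{k-1}+2$ and $K_k=2K_{k-1}+1$. We assume \eqref{range}, which says that $N>2L$, from now on.

\section{Preliminaries}

We begin with exponential sums. Let $g\in\R[u_1,\dots,u_m]$ have degree at most $k$, and suppose that its homogeneous part $G$ of degree $k$ has integer coefficients. For $\F=\Q$ or $\F_p$, let $\rk_\F G$ be the codimension of $\{\nabla G=\0\}$ in $\A^m_\F$. For $U\geq1$ put
\[
S_g(\alpha)=U^{-m}\sum_{\bu\in\Z^m}w(\bu/U)e(\alpha g(\bu)).
\]
The smooth weight $w$ belongs to a \emph{bounded family}: the supports lie in a fixed ball, and the derivatives of each order are uniformly bounded. The weight may change from one sum to the next. The constants in the first three lemmas are uniform in $g$ and in $w$.

The first lemma is van der Corput differencing, with the ranges of Browning and Prendiville \cite{BP} and the dilated shifts of \cite{DW}. The dimension count is that of \cite[Lemma 1]{BH09}.

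\begin{lem}\label{diff}
Let $k\ge3$ and $T\ge1$, and let $l\le U/T^2$ be a positive integer. Let $\F=\Q$, or $\F=\F_p$ with $p>\max\{k,2T^2\}$. For $\h\in\Z^m$ put $g_\h(\bu)=(g(\bu+l\h)-g(\bu))/l$, whose part of degree $k-1$ is $G_\h=\langle\h,\nabla G\rangle$. Then for some $\h$ with $\|\h\|_\infty\le T^2$ we have
\[
\bigl(T^{\rk_\F G}|S_g(\alpha)|\bigr)^2\ll T^{2\rk_\F G_\h}|S_{g_\h}(l\alpha)|.
\]
\end{lem}

\begin{proof}
Average over the shifts $\bu\mapsto\bu+l\h$ with $\h\in[1,T^2]^m$. Cauchy's inequality gives
\[
|S_g(\alpha)|^2\ll T^{-2m}\sum_{\|\h\|_\infty\le T^2}|S_{g_\h}(l\alpha)|.
\]
Put $\rho=\rk_\F G$. By Euler's identity, the cone $\{(\h,\bu):\nabla G_\h(\bu)=\0\}$ meets the diagonal in $\{\nabla G=\0\}$. Its dimension is therefore at most $2m-\rho$. Hence $\{\h:\rk_\F G_\h\le j\}$ has dimension at most $m-\rho+j$. This set has bounded degree, being a fibre of one closed subscheme over the space of all integral forms $G$. It therefore contains $O(T^{2(m-\rho+j)})$ of our vectors $\h$. The lemma follows on summing over $j$.
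\end{proof}

By varying the dilation we obtain a pointwise estimate.

\begin{lem}\label{point}
Suppose that $\rk_\Q G\ge\rho$ and that the coefficients of $G$ are at most $C\geq1$ in absolute value. Let $T\ge1$ satisfy $CT^{2K}\le U^{2-\epsilon}$, and put $Q=3CT^L$. Then either $S_g(\alpha)\ll T^{-\rho}$, or there is a positive integer $q$ with
\[
q\ll Q,\qquad \|q\alpha\|\ll(\log Q)^{k-2}\,T^LU^{-k}.
\]
\end{lem}

\begin{proof}
We may suppose that $U$ is large, since otherwise $T\ll1$. First let $k=2$, let $\mathbf M$ be the Hessian of $G$, and put
\[
\mathcal N(t)=\#\{\h\in\Z^m:\ \|\h\|_\infty<tU,\ \|\alpha\mathbf M\h\|<t/U\}.
\]
Then
\[
|S_g(\alpha)|^2\ll U^{-m}\sum_{|\h|\ll U}(1+U\|\alpha\mathbf M\h\|)^{-m-1}\ll U^{-m}\mathcal N(1)\ll T^{-2m}\mathcal N(T^2/U).
\]
The first step is differencing and Poisson summation, and the second is the box principle. The third is Davenport's shrinking lemma \cite[Lemma 12.6]{Da}, which gives $\mathcal N(1)\ll t^{-m}\mathcal N(t)$ for $0<t\le1$. If $\mathbf M\h=\0$ for every $\h$ counted by $\mathcal N(T^2/U)$, the right side is $O(T^{-2\rho})$. Otherwise a non-zero coordinate of some $\mathbf M\h$ supplies $q$.

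Now let $k\ge3$, and suppose that $T^\rho|S_g(\alpha)|$ exceeds a large constant. Apply Lemma \ref{diff}, and then the inductive hypothesis with $T^2$ and $kmCT^2$ in place of $T$ and $C$. For \emph{every} positive integer $l\le U/T^2$ we obtain a reduced fraction $b_l/q_l$ with
\[
q_l\ll Q,\qquad |q_ll\alpha-b_l|\ll\Delta:=(\log Q)^{k-3}T^{L-2}U^{1-k}.
\]
Let $\ell\ll\log Q$ be the least prime not dividing $q_1$. If $\ell l\le U/T^2$, then
\[
|\ell b_lq_{\ell l}-b_{\ell l}q_l|\ll \ell Q\Delta\ll(\log U)^kCT^{2L-2}U^{1-k}=o(1),
\]
because $2L-2=2K$ for $k=3$, and $2L-2\le3K$ for $k\ge4$. Thus $b_{\ell l}/q_{\ell l}=\ell b_l/q_l$. It follows that $q_l=q_1$ and $b_l=lb_1$ whenever $l\le U/T^2$ is a power of $\ell$. The largest such power gives $\|q_1\alpha\|\ll\ell\Delta T^2/U$, as required.
\end{proof}

The next lemma and its proof are due to Diao and Wurzinger \cite[Propositions 2.1 and 3.1]{DW}. We repeat the argument because we need it uniformly in $g$.

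\begin{lem}\label{level}
Suppose that $g$ has integer coefficients and that $|g|\le Z$ on $[-U,U]^m$, where $Z\ge U^k$. Suppose that $\rk_{\F_p}G\ge\rho$ for all but $O(1)$ primes $p$, where $\rho>2L$ is an integer. Let $1\le T\le U^{1/2}$, and let $\mathfrak n\subset[0,1]$ be a measurable set on which $S_g(\alpha)\ll T^{-\rho}$. Then
\[
\int_{\mathfrak n}|S_g(\alpha)|\,d\alpha\ll Z^{1+\epsilon}U^{-2k}T^{2L-\rho}+U^{-\rho/2}.
\]
\end{lem}

\begin{proof}
We may suppose that $U$ is large. By dyadic summation, it suffices to show for $1\le T_0\le U^{1/2}$ that $S_g(\alpha)\ll T_0^{-\rho}$ outside a set of measure $O(Z^{1+\epsilon}U^{-2k}T_0^{2L})$.

Put $T_i=T_0^{2^i}$, and let $j\le k-2$ be maximal with $T_j\le U^{1/2}$. Let $\mathcal Q$ be the set of products of primes $q=pl_1\cdots l_j$ with
\[
(U/T_j)^2<p\le2(U/T_j)^2,\qquad \rk_{\F_p}G\ge\rho,\qquad U/(2T_i)<l_i\le U/T_i.
\]
These have order $R=U^{j+2}T_0^{2-2^{j+2}}$, and $\#\mathcal Q\gg R(\log U)^{-k}$. The maximality of $j$ gives $R\ge U^kT_0^{-L}$.

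Suppose that $\|\alpha-b/q\|\le1/Z$ with $q\in\mathcal Q$ and $(b,q)=1$. Absorb $e((\alpha-b/q)g(\bu))$ into the weight, and apply Lemma \ref{diff} over $\F_p$ with $l=l_1,\dots,l_j$ in turn. We obtain
\[
(T_0^\rho|S_g(\alpha)|)^{2^j}\ll T_j^{\rho'}|S_{g'}(b/p)|,
\]
where $g'$ is an integral polynomial of degree at most $k-j\geq2$, whose part $G'$ of that degree has rank $\rho'$ over $\F_p$.

We claim that $S_{g'}(b/p)\ll(\sqrt p/U)^{\rho'}$, and may assume $\rho'>0$. By Bertini's theorem, the discriminant of $G'(\mathbf B\bu)$ is a non-zero polynomial over $\F_p$ in the entries of an $m\times\rho'$ matrix $\mathbf B$. Its degree is bounded, so it is non-zero at an integer matrix with bounded entries. Split the sum into $O(U^{m-\rho'})$ translates of $\mathbf B\Z^{\rho'}$. Since $p>U$, completion and Deligne's bound \cite[Th\'eor\`eme 8.4]{De} show that each translate contributes $O(p^{\rho'/2})$. This proves the claim, and so $S_g(\alpha)\ll T_0^{-\rho}$.

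Let $\mathcal Z(\alpha)$ be the number of such fractions $b/q$ within $1/Z$ of $\alpha$ modulo $1$. Its mean is $\gg R^2Z^{-1-\epsilon}$. The Ramanujan sum $c_q(t)$ is at most $(q,t)$ in absolute value. Hence for $t\ne0$ the $t$-th Fourier coefficient of $\mathcal Z$ is $O(R|t|^\epsilon\min\{1/Z,1/|t|\})$, and the variance of $\mathcal Z$ is $O(R^2Z^{-1+\epsilon})$. By Chebyshev's inequality, $\mathcal Z$ vanishes on a set of measure $O(Z^{1+\epsilon}R^{-2})$.
\end{proof}

The following bound takes the place of \cite[Lemma 2.2]{LLY}. Put $\omega=0$ if $N\ge kK$, and $\omega=k$ otherwise.

\begin{lem}\label{class}
For every prime $p\le A$ and every $\c\in\Z^N$ we have
\[
\#\{\a\in\mathfrak A(A;P):\a\equiv\c\ (\mathrm{mod}\ p)\}\ll p^{\omega+\epsilon}(A/p)^{N-k}.
\]
\end{lem}

\begin{proof}
Assume $\|\c\|_\infty\le p$, and put $U=A/p$ and $g(\bu)=P(\c+p\bu)$. For a suitable weight, the count is at most $U^N\int_0^1|S_g|$. Let $T_1=U^{1/K-\epsilon}$. Lemma \ref{point}, applied to $p^{-k}g$ and $p^k\alpha$, shows for $1\le T\le T_1$ that $S_g\ll T^{-N}$ outside a set of measure $O(U^{-k}T^{2L+1/2})$. Since $N\ge2L+1$, dyadic summation gives a contribution $O(U^{-k})$ outside a set on which $S_g\ll T_1^{-N}$. On that set we use either this bound itself or Lemma \ref{level} with $Z\asymp A^k$. Its contribution is
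\[
\ll A^\epsilon\min\{U^{-N/K},\ p^kU^{-k-1/(2K)}\}.
\]
If $p^{4kK}\le U$, this is $O(U^{-k})$. Otherwise $A\le p^{4kK+1}$, and it is $O(p^{\omega+\epsilon}U^{-k})$.
\end{proof}

We next count zeros of $P$ in lattices. Fix $M\geq2$ and let $\cS=\{\infty\}\cup\{p\le M\}$. Fix non-negative functions $\psi_v$ such that $\psi_\infty$ is smooth of compact support on $\R^N$, each $\psi_p$ is locally constant and supported in $\Z_p^N$, and $\psi_p$ is the indicator function of $\Z_p^N$ for $p>M$. For $\a\in\Z^N$ put
\[
\psi_{\rm f}(\a)=\prod_p\psi_p(\a),\qquad\psi(\a)=\psi_\infty(\a/A)\psi_{\rm f}(\a),
\]
and let $W$ be a period of $\psi_{\rm f}$. Implied constants may now depend on $P$ and on these functions. For a primitive lattice $\Lambda\subset\Z^N$ of rank $m$, define
\[
S_\Lambda(\alpha)=\frac{\det\Lambda}{A^m}\sum_{\a\in\Lambda}\psi(\a)e(\alpha P(\a)),\qquad H(\alpha)=\min_{q\ge1}\,(q+A^k\|q\alpha\|).
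\]
When \eqref{crit} holds, fix $\beta'>\beta$ with $\Psi>2k\beta'$.

\begin{lem}\label{minor}
Let $Y$ be sufficiently large, with $Y\le A$. Suppose either that $\Lambda=\Z^N$, or that \eqref{crit} holds, $m\ge N-2$, $\det\Lambda\ll Y^{\beta'}$, and the successive minima of $\Lambda$ are at most $A$. Then there is $\eta\in(0,1)$, depending only on $n,d,k$, such that
\[
\sup_{H(\alpha)\ge Y}|S_\Lambda(\alpha)|\ll Y^{-2-\eta},\qquad \int_{\substack{0\le\alpha\le1\\H(\alpha)\ge Y}}|S_\Lambda(\alpha)|\,d\alpha\ll A^{-k+\epsilon}Y^{-\eta}.
\]
\end{lem}

\begin{proof}
The map $\nabla P$ is finite over $\Q$ and over $\F_p$ for all large $p$. On a primitive sublattice of corank $s$ in $\Z^N$, the singular locus of $P$ lies in the preimage under $\nabla P$ of an $s$-dimensional space. So the restriction of $P$ has rank at least $N-2s$ over each of these fields.

We claim that $\Lambda$ has a primitive sublattice, with a basis of vectors of length at most $\lambda$, on which these ranks are at least some integer $\rho>2L$, and such that
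\begin{equation}\label{sub}
\lambda^k\ll Y^{1-2L/\rho-\eta}.
\end{equation}
For $\Lambda=\Z^N$, take $\lambda=1$ and $\rho=N$. Otherwise choose a basis of $\Lambda$ with $1\le|\b_1|\le\dots\le|\b_m|$ and $\prod|\b_i|\ll\det\Lambda$. On the span of $\b_1,\dots,\b_{m-s}$ the ranks are at least $\rho_s=N-4-2s$. As $s\geq0$ runs over the integers with $\rho_s>2L$, we have
\[
\prod_s|\b_{m-s}|^k\ll Y^{k\beta'},\qquad \sum_s(1-2L/\rho_s)\ge\Psi/2>k\beta'.
\]
Hence some $s$ satisfies \eqref{sub}.

Let $\mathbf B$ be the basis matrix of this sublattice, and put $U=A/\lambda$. Average $S_\Lambda$ over the shifts $\a\mapsto\a+W\mathbf B\bu$, using a smooth non-negative weight in $\bu/U$. There are $O(A^m/\det\Lambda)$ vectors $\a\in\Lambda$ with $|\a|\ll A$. Thus $|S_\Lambda(\alpha)|$ is bounded by a constant times an average, over these $\a$, of sums $|S_g(\alpha)|$ with $g(\bu)=P(\a+W\mathbf B\bu)$. Their weights lie in a bounded family, and we may take $C\asymp\lambda^k$ and $Z\asymp A^k$.

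Define $T$ by $T^L=Y^{2L/\rho+\eta/2}$. Then
\[
T^{-\rho}\le Y^{-2-\eta},\qquad\lambda^kT^L\ll Y^{1-\eta/2},\qquad \lambda^{k+2}T^{2K}\le(\lambda^kT^L)^2\ll A^{2-\eta}.
\]
In particular $T\le U^{1/2}$, and Lemma \ref{point} applies. Its second alternative would give $H(\alpha)\ll\lambda^kT^L(\log Y)^k=o(Y)$. So $S_g(\alpha)\ll T^{-\rho}$ when $H(\alpha)\ge Y$, which proves the first bound. By Lemma \ref{level}, the integral is
\[
\ll A^{-k+\epsilon}(\lambda^kT^L)^2T^{-\rho}+U^{-\rho/2}.
\]
The first term is satisfactory. By \eqref{sub} we have $U\gg A^{1-1/k+2L/(k\rho)}Y^{\eta/k}$. Since $\rho/2>L\geq k$, the second term is $O(A^{-k}Y^{-\eta})$.
\end{proof}

For a subspace $E\subset\Q_v^N$, put
\[
I_v(E;z)=\int_{E^\perp}\psi_v(\a)e_v(zP(\a))\,d\a,\qquad J_v(E)=\int_{\Q_v}I_v(E;z)\,dz.
\]
Let $\Sigma$ be the Zariski closure of $\{\nu(\x)+\nu(\y):\x,\y\in\C^n\}$. It has dimension at most $2n$, and contains the span of any two vectors $\nu(\x),\nu(\y)$. We call $\psi$ \emph{transversal} if $\nabla P(\a)\notin\Sigma$ on the support of $\psi_v$ for every $v\in\cS$.

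\begin{prop}\label{count}
Let $E\subset\Q^N$ be a subspace of dimension $r$, and let $\Lambda=E^\perp\cap\Z^N$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $r=0$.
\item[(b)] The hypotheses of Theorem \ref{thm2} hold with $d\ge3$, the weight $\psi$ is transversal, $E\subset\Sigma$, and $r\in\{1,2\}$. Moreover $\det\Lambda\ll A^{\kappa+\epsilon}$, and the successive minima of $\Lambda$ are $O(A^{\theta+\epsilon})$.
\end{enumerate}
Then, uniformly in $E$, we have $\prod_vJ_v(E)\ll1$ and
\begin{equation}\label{asym}
\sum_{\a\in\Lambda,\ P(\a)=0}\psi(\a)=\frac{A^{N-r-k}}{\det\Lambda}\Bigl(\prod_vJ_v(E)+o(1)\Bigr),
\end{equation}
except that $o(1)$ is replaced by $O(A^\epsilon)$ if $k=r=2$ and $P|_\Lambda$ has rank $N-4$. Furthermore, for some $\eta\in(0,1)$,
\begin{equation}\label{tailJ}
J_p(E)=1+O(p^{-1-\eta})\qquad(p>M),
\end{equation}
where $\eta$ and the implied constant depend only on $n$, $d$ and $P$.
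\end{prop}

\begin{proof}
We postpone case (b) with $k=2$. For $(b,q)=1$ let $\mathcal G(b/q)=\prod_pI_p(E;b/q)$, which is the mean value of $\psi_{\rm f}(\a)e(bP(\a)/q)$ on $\Lambda$. We first show that
\begin{equation}\label{decay}
\mathcal G(b/q)\ll q^{-2-\eta},\qquad I_\infty(E;z)\ll(1+|z|)^{-2}.
\end{equation}
We may assume that $q$ is large. Reduce the coordinates of a basis of $E\cap\Z^N$ modulo $qW$. The new vectors are independent modulo each prime dividing $qW$. Their orthogonal lattice $\Lambda'$ therefore has the same image modulo $qW$ as $\Lambda$, and $\det\Lambda'\ll q^2$. Apply Lemma \ref{minor} to $\Lambda'$ with $\alpha=b/q$, $Y=q$ and a fixed radial weight in place of $\psi_\infty$, recalling that $\beta'>2$. Letting $A\to\infty$ gives the first bound.

In case (a), the second bound follows in the same way with $\alpha=zA^{-k}$, $Y=1+|z|$ and $\psi_{\rm f}=1$. In case (b), the gradient of $P|_{E^\perp}$ has length $\mathrm{dist}(\nabla P(\a),E\otimes\R)\gg1$ on the support of $\psi_\infty$, so we may integrate by parts. This proves \eqref{decay}. The case $\psi_{\rm f}=1$ of its first bound gives \eqref{tailJ}.

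We must now evaluate $A^k\int_0^1S_\Lambda$. In case (a) take $Y=A^{1/2}$. In case (b) take $Y=A^{1-\theta-\epsilon_0}$, with $\epsilon_0>0$ so small that $\det\Lambda\ll Y^{\beta'}$. By Lemma \ref{minor}, the set $H(\alpha)\ge Y$ contributes $o(1)$.

Its complement is the disjoint union of the arcs $\alpha=b/q+zA^{-k}$ with $q(1+|z|)<Y$. On such an arc, apply Poisson summation to each coset of $qW\Lambda$. By the bound on the successive minima, every non-zero vector $\c$ in the dual of $qW\Lambda$ satisfies $A|\c|\gg A^{\delta}(1+|z|)$ for a fixed $\delta>0$. Repeated integration by parts gives
\[
S_\Lambda(\alpha)=\mathcal G(b/q)I_\infty(E;z)+O(A^{-3}).
\]
We sum over $b/q$ and integrate over $z$. By \eqref{decay}, the sum and the integral converge absolutely and uniformly. Completing them gives \eqref{asym}.

It remains to treat case (b) with $k=2$. Let $\mathbf M$ be the Hessian of $P$, and let $D_1\mid D_2\mid\cdots$ be the elementary divisors of its restriction to $\Lambda$. Extend a basis of $\Lambda$ to one of $\Z^N$, and expand $\det\mathbf M$ along the last $r$ rows and columns. This shows that $D_1\cdots D_{N-2r}$ divides $\det\mathbf M$. Put $D=D_{N-3}$. Then $|D|\le A^{O(1)}$, and $D=0$ only in the exceptional case of the statement.

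Every normalised Gauss sum for $bP/q$ on $\Lambda$, with any linear term, is therefore $O(q^{2-N/2}(q,D)^{1/2}q^{-1/2})$. Similarly, at least $N-4$ eigenvalues of $P$ on $\Lambda\otimes\R$ are $\gg1$ in absolute value. So the integral $I_\infty(E;z)$, with any linear term added to the phase, is $O((1+|z|)^{2-N/2})$. Since $\psi_{\rm f}$ is a finite combination of additive characters, \eqref{decay} holds. We take $Y=A^{1/4}$ and treat the major arcs as before.

On the minor arcs, Dirichlet's theorem gives $\alpha=b/q+zA^{-2}$ with $H=H(\alpha)=q(1+|z|)\le2A$. Expand $\psi_{\rm f}$ in characters and apply Poisson summation modulo $q$. Up to a negligible error, only the vectors of the dual of $\Lambda$ in a ball of radius $HA^{\epsilon-1}$ contribute. Let $\lambda_i\in[1,A]$ be the successive minima of $\Lambda$, and write $\min\{H,A\}=A^h$. The number of these vectors is
\[
\ll A^\epsilon\prod_i(1+\lambda_iH/A)\ll A^\epsilon\prod_i\lambda_i^h\ll A^\epsilon H^\kappa.
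\]
Since $N\ge\binom{2d}d\ge4d+8\ge2\kappa+8$, we obtain $S_\Lambda(\alpha)\ll A^\epsilon H^{-2}(q,D)^{1/2}q^{-1/2}$. Hence
\[
A^2\int_{H(\alpha)\ge Y}|S_\Lambda(\alpha)|\,d\alpha\ll A^\epsilon\sum_{q\le2A}\frac{(q,D)^{1/2}}{q^{3/2}}\min\{1,q/Y\}.
\]
This is $O(A^\epsilon Y^{-1/2})$ if $D\neq0$, and $O(A^\epsilon)$ if $D=0$.
\end{proof}

We apply this to the subspaces $E_\x=\Q\,\nu(\x)$ and $E_{\x,\y}=E_\x+E_\y$, where $\x,\y\in\Z^n$ are primitive and independent. Write $\Lambda_\x$ and $\Lambda_{\x,\y}$ for the corresponding lattices, so that
\[
\det\Lambda_\x=|\nu(\x)|,\qquad \det\Lambda_{\x,\y}=\prod_v|\nu(\x)\wedge\nu(\y)|_v.
\]
Let $\mathfrak d(\x,\y)=\prod_v|\x\wedge\y|_v$ be the determinant of the primitive lattice of rank two containing $\x$ and $\y$. Given a large $B$, call a primitive $\x$ with $|\x|\le B$ \emph{good} if it is orthogonal to no non-zero integer vector of length at most $B^{1/(n-1)}/\log B$. The arguments in the next lemma follow \cite[Section 3]{BLS}.

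\begin{lem}\label{geom}
Let $n\ge4$.
\begin{enumerate}
\item[(i)] All but $o(B^n)$ primitive vectors of length at most $B$ are good.
\item[(ii)] If $\x,\y$ are good and independent, the successive minima of $\Lambda_\x$ and $\Lambda_{\x,\y}$ are $O(B^{2/(n-1)+\epsilon})$.
\item[(iii)] We have $|\nu(\x)\wedge\nu(\y)|_p=|\x\wedge\y|_p$. If $|\x|,|\y|\asymp B$, then $\det\Lambda_{\x,\y}\asymp B^{2d-2}\mathfrak d(\x,\y)$.
\item[(iv)] Summing over independent pairs of length at most $B$, we have
\[
\sum_{\x,\y}\bigl(B^2/\mathfrak d(\x,\y)\bigr)^{3/2}\ll B^{2n}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
A primitive $\h$ with $|\h|\le B$ is orthogonal to $O(B^{n-1}/|\h|)$ integer vectors of length at most $B$. Summing over $\h$ gives (i).

If $\x$ is good, Minkowski's second theorem shows that the linear forms vanishing at $\x$ are spanned over $\Q$ by integral forms of size $O(B^{1/(n-1)+\epsilon})$. Their products with monomials span $\Lambda_\x\otimes\Q$. The products of one such form for $\x$, one for $\y$, and a monomial span $\Lambda_{\x,\y}\otimes\Q$. To see this, take coordinates in which $\x,\y$ are the first two basis vectors; the products then span every monomial other than $x_1^d$ and $x_2^d$. This proves (ii).

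For (iii), act by $\mathrm{GL}_n(\Z_p)$ to reduce to $\x=(1,0,\dots,0)$ and $\y=(s,t,0,\dots,0)$. Both norms then equal $|t|_p$. At the real place, scaling and the orthogonal group give $|\nu(\x)\wedge\nu(\y)|\asymp B^{2d-2}|\x\wedge\y|$ in the same way.

By Schmidt \cite{Sc}, there are $O(D^n)$ primitive lattices of rank two with determinant in $[D,2D)$. Each contains $O((B^2/D)^2)$ independent pairs of length at most $B$. The sum in (iv) is thus $\ll B^7\sum_DD^{n-7/2}$, over dyadic $D\le B^2$, which is $O(B^{2n})$.
\end{proof}

\section{Proof of Theorem 1.1 and Theorem 1.2}

We first record what Proposition \ref{count}(a) says about finitely many places. By Fourier inversion, $J_v(0)=\int\psi_v\,d\sigma_v$. Approximating indicator functions from above and below, we obtain
\begin{equation}\label{total}
\#\mathfrak A(A;P)\sim A^{N-k}\prod_v\sigma_v(\Omega_v).
\end{equation}
The product is positive, by \eqref{tailJ} and the existence of a non-trivial zero of $P$.

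The discriminant of $f_\a$ is irreducible of degree $n(d-1)^{n-1}\ge n+d-2$. It is not a multiple of $P$, since otherwise $N\le2^{n+d-2}\le2^k$, contrary to \eqref{range}. The set $\cT_v$ is compact, and a smooth point of $V_\a$ persists under small changes of $\a$. So the boundary of $\cT_v$ lies in the union of the discriminant locus and the boundary of $\Omega_v$, and is $\sigma_v$-null. It follows that, for any finite set $\cS'$ of places,
\begin{equation}\label{finite}
\lim_{A\to\infty}\frac{\#\{\a\in\mathfrak A(A;P):V_\a(\Q_v)\neq\emptyset\text{ for all }v\in\cS'\}}{\#\mathfrak A(A;P)}=\prod_{v\in\cS'}c_v.
\end{equation}
In particular,
\begin{equation}\label{upper}
\limsup_{A\to\infty}\varrho^P_{d,n}(A)\le\limsup_{A\to\infty}\varrho^{P,\mathrm{loc}}_{d,n}(A)\le c_P.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose first that $n\ge3$ and $(n,d)\ne(3,2)$. We follow the strategy of \cite{LLY}, with a smaller exceptional locus. Let $\cY\subset\A^N_\Z$ be the cone of forms which, over an algebraic closure, are products of forms of degree at most $d/2$. It is closed, because multiplication is a proper map on the projective spaces of forms.

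If $\a\bmod p\notin\cY(\F_p)$, then $f_\a$ has a geometrically irreducible factor modulo $p$ of degree greater than $d/2$. This factor is simple and unique, and so it is defined over $\F_p$. For large $p$, the Lang--Weil estimate and Hensel's lemma give $V_\a(\Q_p)\neq\emptyset$.

Put $\phi(t)=\prod_{i=1}^{n-1}(1+t/i)$, so that $N=\phi(d)$. The products of forms of degrees $d_i\le d/2$ have dimension
\[
1+\sum_i(\phi(d_i)-1)\le2\phi(d/2)-1,
\]
by convexity. We deduce that $\dim\cY_\Q<3N/4$. Indeed, for $(3,3)$ and $(4,2)$ the dimension is at most $7$, and $N=10$. For $n=3$ and $d\geq4$ it suffices that $d^2-3d-2>0$. In the other cases $\phi(d/2)/\phi(d)\le1/3$, since this ratio decreases in $n$ and $d$, and the bound holds at $(5,2)$ and $(4,3)$.

Each component of $\cY_\C$ contains $\ell^d+t\ell'^d$ for all linear forms $\ell,\ell'$ and all $t$. If $P$ vanished on it, then $\nabla P(\ell^d)$ would be orthogonal to all $d$-th powers, and hence zero. Thus $\cY'=\cY\cap\{P=0\}$ has codimension $r>N/4+1$ over $\Q$. Since $N$ is one of $10,15,20,21,28$ or is at least $35$, we find that
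\[
r\ge k+\omega+2.
\]
To check this, note that $N\ge10$ and $\omega=0$ if $k=2$, that $N\ge15$ and $\omega=0$ if $k=3$, that $N\ge35$ if $k=4$, and that $r>2^{k-1}$ if $k\ge5$.

We ignore the finitely many primes at which the codimension is smaller than $r$. By Bhargava \cite[Theorem 3.3]{Bh}, there are $O(A^{N-r+1})$ integer vectors in $[-A,A]^N$ which reduce into $\cY'(\F_p)$ for some $p>A$. For $p\le A$ we use Lemma \ref{class}. For large $M$, the number of $\a\in\mathfrak A(A;P)$ with $V_\a(\Q_p)=\emptyset$ for some $p>M$ is therefore
\[
\ll\sum_{M<p\le A}p^{N-r+\omega+\epsilon}(A/p)^{N-k}+A^{N-r+1}\ll A^{N-k}(M^{-1/2}+A^{-1}).
\]
With \eqref{total} and \eqref{finite}, this proves that the limit is $c_P$. It also shows that $\prod_{p>M}c_p\ge1-O(M^{-1/2})$, so that $c_P>0$ exactly when every $c_v$ is positive. The discriminant locus is null, and the existence of a smooth point is an open condition invariant under scaling. This gives the stated criterion.

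For the remaining pairs $(n,d)$, note that \eqref{upper} proves the theorem whenever $\sum_p(1-c_p)=\infty$. We use the following consequence of Chebotarev's theorem for schemes \cite[Theorem 7]{Se65}. Given a connected \'etale Galois cover of a smooth integral $\Z$-scheme $\mathcal X$ of relative dimension $j$, and a conjugacy class $\mathcal C$ of its group, we have
\begin{equation}\label{cheb}
\sum_pp^{-j-1}\#\{t\in\mathcal X(\F_p):\mathrm{Frob}_t\in\mathcal C\}=\infty.
\end{equation}

Let $n=2$. Every hyperplane section of $P=0$ has rank at least $N-2\geq3$, and so is geometrically irreducible. Projecting to $\P^1$, we see that the variety $P(\a)=f_\a(\x)=0$ is irreducible. Thus $f_\a$ is irreducible over the function field of $P=0$. Its Galois group is transitive, and hence contains an element with no fixed point. By \eqref{cheb} we obtain $\sum_p(1-c_p)/p=\infty$.

Finally let $(n,d)=(3,2)$, so that $P=0$ is a smooth quadric $X\subset\P^5$. The generic conic has a class in $\mathrm{Br}\,\Q(X)$. If this class is unramified, then by purity it extends to a proper model of $X$ over some ring $\Z[1/\Delta]$. It then vanishes on $X(\Q_p)$ for all $p\nmid\Delta$. Singular conics always have a point, so these primes impose no condition, and \eqref{finite} completes the proof.

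Otherwise we argue as in Serre \cite{Se90}. Near the generic point of some prime divisor $D\subset X$, the class is a symbol $(\pi,u)$, where $\pi$ is a uniformiser and $u$ is a unit that is not a square in $\Q(D)$. Take a point of a suitable open part of $D$ modulo $p$ at which $u$ is not a square. Its lifts with $v_p(\pi)=1$ give insoluble conics outside a null set, and contribute $\gg p^{-4}$ to $1-c_p$. Hence \eqref{cheb} with $j=3$ gives $\sum_p(1-c_p)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $d=2$, combine Theorem \ref{thm1} with the Hasse--Minkowski theorem. Let $d\ge3$. We may assume that $\xi(A)\le\log A$, and we put $B=\xi(A)A^{1/(n-d)}$. By \eqref{upper}, only a lower bound is needed. Fix a large $M$. In what follows, the constants in $O(M^{-\eta})$ depend only on $n$, $d$ and $P$.

\emph{Choice of weights.}
For $v\in\cS$, let $\cT_v^\circ$ be the open set of $\a$ in the interior of $\Omega_v$ such that $\nabla P(\a)\notin\Sigma$ and $V_\a$ has a smooth $\Q_v$-point. Since $\nabla P$ is finite and $2n<N-1$, we have $\sigma_v(\cT^\circ_v)=\sigma_v(\cT_v)$.

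Given $\a_0\in\cT_v^\circ$, choose a non-singular zero of $f_{\a_0}$, primitive if $v$ is finite and in the open unit ball if $v=\infty$. Let $w_v\geq0$ be a smooth or locally constant function, positive at this zero and supported very near it. For $\a$ near $\a_0$, the limit
\[
\tau_v(\a)=\lim_{t\to0}\int w_v(\x)\chi_t(f_\a(\x))\,d\x
\]
exists uniformly, and is continuous and positive. Let $\psi_v$ be supported in a neighbourhood of $\a_0$ in $\cT_v^\circ$ on which
\begin{equation}\label{flat}
\sup\tau_v\le(1+M^{-2})\inf\tau_v.
\end{equation}
The resulting weight $\psi$ is transversal. Put $w(\x)=w_\infty(\x/B)\prod_{p\le M}w_p(\x)$, and define
\[
R(\a)=AB^{d-n}\sum_{\substack{\x\text{ good}\\f_\a(\x)=0}}w(\x),\qquad \E[F]=A^{k-N}\sum_{\substack{\a\in\Z^N\\P(\a)=0}}\psi(\a)F(\a).
\]
By Lemma \ref{geom}, Proposition \ref{count}(b) applies to $\Lambda_\x$ and $\Lambda_{\x,\y}$ for all independent good vectors in the support of $w$.

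For $v\in\cS$ and independent $\x,\y\in\Q_v^n$, transversality shows that $\a\mapsto(P(\a),f_\a(\x),f_\a(\y))$ is a submersion on the support of $\psi_v$. Hence the functions
\begin{align*}
g_v(\x)&:=\frac{J_v(E_\x)}{|\nu(\x)|_v}=\lim_{t\to0}\int\psi_v(\a)\chi_t(f_\a(\x))\,d\sigma_v,\\
g_v(\x,\y)&:=\frac{J_v(E_{\x,\y})}{|\nu(\x)\wedge\nu(\y)|_v}=\lim_{t\to0}\int\psi_v(\a)\chi_t(f_\a(\x))\chi_t(f_\a(\y))\,d\sigma_v
\end{align*}
are continuous and non-negative. The first limit is uniform on the support of $w_v$. Fubini's theorem and Fatou's lemma give
\begin{equation}\label{fub}
\begin{aligned}
\int w_v(\x)g_v(\x)\,d\x&=\int\psi_v\tau_v\,d\sigma_v,\\
\iint w_v(\x)w_v(\y)g_v(\x,\y)\,d\x\,d\y&\le\int\psi_v\tau_v^2\,d\sigma_v.
\end{aligned}
\end{equation}

\emph{The first moment.}
By \eqref{asym} and \eqref{tailJ},
\[
\E[R]=\frac{1+O(M^{-\eta})}{B^n}\sum_{\x\text{ good}}w(\x)g_\infty(\x/B)\prod_{p\le M}g_p(\x)+o(1).
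\]
The summand is bounded, so $\E[R]\ll1$. By Lemma \ref{geom}(i), we may extend the sum to all primitive $\x$. These vectors are equidistributed in real regions and primitive residue classes. Since $\prod_{p>M}(1-p^{-n})=1+O(1/M)$, it follows from \eqref{fub} that
\begin{equation}\label{first}
\liminf_{A\to\infty}\E[R]\ge(1-O(M^{-\eta}))\prod_{v\in\cS}\int\psi_v\tau_v\,d\sigma_v.
\end{equation}

\emph{The second moment.}
The pairs $\y=\pm\x$ contribute $O(AB^{d-n}\E[R])=o(1)$ to $\E[R^2]$. For the other pairs we use \eqref{asym}. By Lemma \ref{geom}(iii), the error term for a pair enters with weight $O(B^{2-2n}/\mathfrak d(\x,\y))$. By Lemma \ref{geom}(iv), these weights have bounded sum.

In the exceptional case of Proposition \ref{count}, the radical of $P$ on $E_{\x,\y}^\perp$ is all of $\mathbf M^{-1}E_{\x,\y}$. Then $\langle\nu(\x),\mathbf M^{-1}\nu(\y)\rangle=0$, which is a non-trivial polynomial condition and holds for $O(B^{2n-1})$ pairs. By H\"older's inequality, their total weight is $O(B^{-1/3})$. The error terms therefore sum to $o(1)$ in every case.

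Fix a large $Z$. By Lemma \ref{geom}(iv), the main terms with $\mathfrak d(\x,\y)\le B^2/Z$ contribute $O(Z^{-1/2})$. Let $D(\x,\y)=\prod_{p>M}|\x\wedge\y|_p^{-1}$. By \eqref{tailJ} and Lemma \ref{geom}(iii), the remaining main terms contribute at most
\[
\frac{1+O(M^{-\eta})}{B^{2n}}\sum_{\substack{\x,\y\text{ primitive}\\\mathfrak d(\x,\y)>B^2/Z}}D(\x,\y)\,w(\x)w(\y)\,g_\infty\Bigl(\frac\x B,\frac\y B\Bigr)\prod_{p\le M}g_p(\x,\y).
\]
In this sum $|\x\wedge\y|>B^2/Z$, and the greatest common divisor of the coordinates of $\x\wedge\y$ is at most $Z$. Thus $D(\x,\y)\le Z$, and the arguments of the functions $g_v$ stay in compact sets of independent pairs. We insert continuous cut-offs with values in $[0,1]$, equal to $1$ on these sets and supported on independent pairs.

Now write $D(\x,\y)=\sum_{t\mid D(\x,\y)}\varphi(t)$, where $t\le Z$, and drop the condition on $\mathfrak d$. Here $t$ has no prime factor up to $M$. If $\x$ is primitive and $t\mid\x\wedge\y$, then $\y$ is a multiple of $\x$ modulo $t$. The pairs with this last property have density at most $t^{1-n}$. Also
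\[
1+\sum_{t>M}\varphi(t)t^{1-n}=1+O(1/M),
\]
since $n\ge4$. We let $A\to\infty$, using the Chinese remainder theorem and \eqref{fub}, and then let $Z\to\infty$. This gives
\begin{equation}\label{second}
\limsup_{A\to\infty}\E[R^2]\le(1+O(M^{-\eta}))\prod_{v\in\cS}\int\psi_v\tau_v^2\,d\sigma_v.
\end{equation}

\emph{Conclusion.}
Cauchy's inequality gives $\E[R]^2\le\E[1_{R>0}]\,\E[R^2]$. Since $\#\cS\le M$, we deduce from \eqref{flat}, \eqref{first} and \eqref{second} that
\[
\liminf_{A\to\infty}\E[1_{R>0}]\ge(1-O(M^{-\eta}))\prod_{v\in\cS}\int\psi_v\,d\sigma_v.
\]
If $R(\a)>0$, then $V_\a$ has a rational point of height at most $B$. For each $v\in\cS$, take a finite partition of unity on a compact subset of $\cT_v^\circ$, consisting of functions $\psi_v$ as above and having sum at most $1$ everywhere. Add the last inequality over all products of these functions, and let the compact sets exhaust the $\cT_v^\circ$. We find that at least
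\[
A^{N-k}\Bigl((1-O(M^{-\eta}))\prod_{v\in\cS}\sigma_v(\cT_v)-o(1)\Bigr)
\]
vectors $\a\in\mathfrak A(A;P)$ give such a point. The theorem follows on dividing by \eqref{total} and letting $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Each case implies \eqref{range}. We may therefore assume that $d,k\ge3$, and must verify \eqref{crit}. Put $t=N-4$, and suppose that $t>2L$. Then
\[
\Psi=t-2L-2L\log(t/2L)\ge\bigl(\sqrt t-\sqrt{2L}\bigr)^2>\bigl(\sqrt N-2^{(k+1)/2}\bigr)^2.
\]
Also $\beta\le2d^2/(d-2)\le2d+12\le6d$. This proves (i).

For (ii), observe that \eqref{crit} is preserved on increasing $n$ or decreasing $k$. Let $k_0$ be maximal with $(k_0-1)2^{k_0}<N$. If $k_0\ge8$, we may take $k=k_0$. Then $\binom{2d}d\le N\le k2^{k+1}$ forces $d\le k$. Moreover $t/2L>7/2$, whence
\[
\Psi>t/3>2k(2k+12)\ge2k\beta.
\]
If $k_0\le7$, then $d\le6$. By monotonicity, every triple not excluded in (ii) reduces to one in the following table.
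\[
\begin{array}{c|r|r}
(n,d,k)&\Psi\ge&2k\beta\le\\\hline
(6,3,3)&22&14\\(7,3,4)&22&16\\(9,3,5)&41&20\\(12,3,6)&103&24\\(16,3,7)&265&28\\(6,4,4)&52&40\\(7,4,5)&71&30
\end{array}
\qquad\quad
\begin{array}{c|r|r}
(n,d,k)&\Psi\ge&2k\beta\le\\\hline
(8,4,6)&82&26\\(11,4,7)&398&28\\(6,5,4)&158&134\\(7,5,6)&171&72\\(8,5,7)&248&52\\(7,6,7)&341&252\\&&
\end{array}
\]

For (iii), fix $d$, and suppose that \eqref{range} holds but the inequality in (i) fails. Then $N-2^{k+1}\ll N^{1/2+\epsilon}$. With $X=2n+d-1$, we have $2^dd!\,N=X^d+O(X^{d-2})$. Write $k+1+d=jd+i$ with $0\le i<d$, and put $\gamma=(2^id!)^{1/d}$. Taking $d$-th roots gives
\[
|\gamma-X/2^j|\ll2^{-j(3/2-\epsilon)}.
\]
The algebraic number $\gamma$ is irrational, because $0<v_3(d!)<d$. By Ridout's theorem \cite{Ri}, we have $|\gamma-X/2^j|\gg2^{-j(1+\epsilon)}$. Hence $j$ is bounded, and so is $n$.
\end{proof}

\end{document}
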